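\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{setting}[thm]{Setting}
\newtheorem{ex}[thm]{Example}
\theoremstyle{remark}
\newtheorem{step}{Step}

\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\A}{\mathbb A}
\newcommand{\cO}{\mathcal O}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cX}{\mathcal X}
\newcommand{\cW}{\mathcal W}
\newcommand{\Sk}{\mathrm{Sk}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Proj}{\operatorname{Proj}}

\title[Lc fiber spaces with nef relative anti-canonical divisors]
{On the structure of log canonical fiber spaces\\ with nef relative anti-canonical divisors}
\author{Claude}
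\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 14D06, Secondary 14E30, 14J32}
\keywords{Lc pairs, relative anti-canonical divisors, direct image sheaves,
Harder--Narasimhan filtrations, Beauville--Bogomolov decomposition}

\begin{document}

\begin{abstract}
Let $\phi:X\to Y$ be an algebraic fiber space over a projective manifold such that
$-(K_{X/Y}+\Delta)$ is nef. If $(X,\Delta)$ is klt, then $\phi$ is a fiber bundle. If it is only
log canonical, then the fibers need not even be birational. We show that the structure theorem
holds for lc pairs after a canonical degeneration. First, after an \'etale cover of $Y$, the
Harder--Narasimhan filtration of the direct image of a relatively ample line bundle is cut out by
lc places, and its graded pieces are direct sums of numerically projectively flat bundles. Second,
this filtration is finitely generated and degenerates $\phi$ to a projective fiber bundle, apart
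from an obstruction coming from the Picard varieties of the minimal lc centers. An example shows
that this obstruction occurs. As an application, we obtain a weak Beauville--Bogomolov
decomposition, up to degeneration, for lc pairs.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Nef relative anti-canonical divisors of lc pairs}

Consider an algebraic fiber space $\phi:X\to Y$ over a complex projective manifold, together with
a boundary $\Delta$ such that $-(K_{X/Y}+\Delta)$ is nef. When $(X,\Delta)$ is klt, the structure
of $\phi$ is known. The direct images of relatively ample line bundles are numerically flat up to
a twist, and consequently $\phi$ is a fiber bundle. This goes back to Ambro \cite{Amb05} for
Calabi--Yau pairs, and to Cao \cite{Cao19} and Cao--H\"oring \cite{CH19} for manifolds. It was
extended to klt pairs in \cite{CCM,PZ,MW}.

Ejiri--Iwai--Matsumura \cite{EIM} raised the problem of understanding lc pairs, and proved for
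smooth $X$ that $\phi$ is still flat with reduced fibers.
Bernasconi--Filipazzi--Patakfalvi--Tsakanikas \cite{BFPT} showed that the Albanese morphism of an
lc pair with nef anti-canonical divisor is locally stable, and that the minimal lc centers of a
dlt model form isotrivial families. They also constructed lc varieties with $K_X\sim 0$ whose
general Albanese fibers are not birational to each other. Thus the klt theorem fails for lc pairs,
even birationally. Positive results have since been obtained under additional assumptions, such as
a large torus action \cite{Ros} or conditions on the quasi-Albanese morphism \cite{Zhu}.

The purpose of this paper is to find the statement that replaces the klt theorem. We work in the
following setting.

\begin{setting}\label{set}
Let $\phi:X\to Y$ be a surjective morphism with connected fibers from a normal projective variety
to a projective manifold of dimension $d\ge1$. Let $\Delta$ be an effective $\Q$-divisor such that
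$(X,\Delta)$ is lc and $M:=-(K_{X/Y}+\Delta)$ is nef. Let $A$ be a $\phi$-ample Cartier divisor on
$X$ and $H$ an ample divisor on $Y$. Put $\cE_m:=\phi_*\cO_X(mA)$.
\end{setting}

Let $\cF^\lambda\cE_m$ be the part of the Harder--Narasimhan filtration of $\cE_m$ with
$H$-slopes at least $\lambda$, and put $\gr^\lambda\cE_m:=\cF^\lambda\cE_m/\cF^{>\lambda}\cE_m$.
The filtration is multiplicative, so $\gr\cE:=\bigoplus_{m,\lambda}\gr^\lambda\cE_m$ is an
$\cO_Y$-algebra.

\subsection{On direct image sheaves}

A vector bundle is \emph{numerically projectively flat} if its pull-back to every smooth projective
curve is semistable. Our first result needs no further assumption.

\begin{thm}\label{thm:A}
In Setting \ref{set}, the following hold after base change by a finite \'etale cover of $Y$ which
does not depend on $A$ or $H$.
\begin{itemize}
\item[(1)] Each $\cF^\lambda\cE_m$ is a subbundle of $\cE_m$, defined by orders of vanishing along
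finitely many lc places of $(X,\Delta)$ (or is zero).
\item[(2)] Each $\gr^\lambda\cE_m$ is a direct sum of numerically projectively flat bundles.
\item[(3)] The fibers of the algebra $\gr\cE$ over the closed points of $Y$ are reduced and
isomorphic to each other.
\end{itemize}
\end{thm}

A klt pair has no lc places. In that case $\gr\cE=\bigoplus\cE_m$, and we recover the known
theorem.

\subsection{On degenerations to fiber bundles}

To turn Theorem \ref{thm:A}\,(3) into a statement about projective varieties, we need $\gr\cE$ to
be finitely generated. This is governed by the minimal lc centers of a dlt modification of a
general fiber of $(X,\Delta)\to Y$. Following \cite{Kol13}, we call them the \emph{sources} of the
fiber.

\begin{thm}\label{thm:B}
In Setting \ref{set}, assume that no finite \'etale cover of $Y$ has a non-constant morphism to
$\Pic^0(S)$ for a source $S$. Then all Harder--Narasimhan slopes of all $\cE_m$ lie in
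$\frac1e\Z$ for one integer $e>0$, and
\[
\cX:=\Proj_{Y\times\A^1}\bigoplus_{m\ge0}\bigoplus_{j\in\Z}\cF^{j/e}\cE_m\,t^{-j}
\]
is a normal variety, flat and projective over $Y\times\A^1$. It is a $\mathbb G_m$-equivariant
degeneration of $X$ to $X_0=\Proj_Y\gr\cE$. Let $\Delta_0$ be the specialization of $\Delta$.
\begin{itemize}
\item[(1)] The pair $(X_0,\Delta_0)\to Y$ is an \'etale locally trivial fiber bundle. Its fiber
$(F_0,\Delta_{F_0})$ has $F_0$ reduced.
\item[(2)] After a finite \'etale cover of $Y$, this bundle is associated with a principal bundle
$P$ under a linear algebraic group $G$. There is a central diagonalizable subgroup $T\subseteq G$
such that all vector bundles associated with $P/T$ are numerically flat.
\item[(3)] If $K_{X/Y}+\Delta\sim_\Q0$, then $(F_0,\Delta_{F_0})$ is an slc Calabi--Yau pair.
\end{itemize}
\end{thm}

In particular, every fiber of $\phi$, including the non-normal ones, degenerates to the same pair
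through a test configuration. The assumption holds if the sources have irregularity zero, for
example if they are points, rationally connected varieties, or K3 surfaces. It also holds if
$\pi_1(Y)$ is finite. It cannot be dropped, because the Poincar\'e bundle gives a counterexample
(Example \ref{ex:poincare}). The next theorem shows that maps to $\Pic^0(S)$ are the only
obstruction.

\begin{thm}\label{thm:C}
In Setting \ref{set}, there are a finite \'etale cover $Y'\to Y$ and a morphism $a$ from $Y'$ to a
product of copies of the abelian varieties $\Pic^0(S)$ with the following property. If $Y_1$ is a
connected component of a very general fiber of $Y'\to a(Y')$ and $\dim Y_1>0$, then the
conclusions of Theorem \ref{thm:B} hold for $(X,\Delta)\times_YY_1\to Y_1$.
\end{thm}

\subsection{On the Albanese morphism}

If $(X,\Delta)$ is lc and $-(K_X+\Delta)$ is nef, then the Albanese morphism is an algebraic fiber
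space by \cite[Theorem 1.5]{BFPT}. We obtain the following form of the weak Beauville--Bogomolov
decomposition.

\begin{cor}\label{cor:alb}
Let $(X,\Delta)$ be a projective lc pair with $-(K_X+\Delta)$ nef. Assume that
$\operatorname{Hom}(\operatorname{Alb}X,\Pic^0(S))=0$ for the sources $S$ of the general Albanese
fiber. Then $(X,\Delta)$ degenerates over $\operatorname{Alb}X$ to a fiber bundle
$(X_0,\Delta_0)$ whose pull-back to the universal cover $\mathbb C^q$ of $\operatorname{Alb}X$ is
$\mathbb C^q\times(F_0,\Delta_{F_0})$. If $K_X+\Delta\sim_\Q0$, then after an isogeny the
structure group of this bundle is an algebraic torus.
\end{cor}

The proofs build on two known ideas. The first is to combine the Harder--Narasimhan filtration
with weak positivity, as Codogni--Patakfalvi \cite{CP21} and Xu--Zhuang \cite{XZ} did for families
of Fano varieties. The second is that finitely many lc places define a degeneration. This is used
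for Calabi--Yau pairs in \cite{ABB} and in Blum--Liu's work on valuative independence \cite{BL}.
We show that the Harder--Narasimhan filtration is itself defined by lc places. The main difficulty
is to prove that one finite set of lc places works for all $m$. For this we compute the slopes on
the minimal lc centers and bound their denominators.

Section \ref{sec:pre} collects preliminaries. In Section \ref{sec:direct} we prove Theorem
\ref{thm:A}. In Section \ref{sec:fg} we prove Theorems \ref{thm:B} and \ref{thm:C} and Corollary
\ref{cor:alb}. Section \ref{sec:ex} contains examples.

\section{Preliminaries}\label{sec:pre}

\subsection{Notation and known results}

We work over $\mathbb C$ and follow \cite{Kol13} for singularities of pairs. For a birational
morphism $W\to X$, we define $\Delta_W$ by requiring $K_W+\Delta_W$ to be the pull-back of
$K_X+\Delta$. We write $\Delta_W=\Delta_W^+-\Delta_W^-$ for its positive and negative parts.
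Symbols for pull-backs of divisors are often omitted. Adding a divisor from $Y$ to $A$ only shifts
the filtration, so \emph{we assume that $A$ is ample and $H$ is very ample}. Besides \cite{BCHM},
we use the following results.

\begin{itemize}
\item[(WP)] \cite[Theorem D]{DM19}. Let $g:W\to C$ be an algebraic fiber space from a projective
manifold to a smooth curve, with fiber $F$, and let $(W,B)$ be lc. If a Cartier divisor $L$
satisfies $L\sim_\Q k(K_{W/C}+B)+\lambda F$ with $k\in\Z_{>0}$ and $\lambda\in\Q$, then
$\mu_{\min}(g_*\cO(L))\ge\lambda$. The reference treats $\lambda=0$. The general case follows by
passing to a cover of $C$ of sufficiently divisible degree, branched over general points.
\item[(HX)] \cite[Theorem 1.1]{HX}. Let $(W,B)$ be a dlt pair, projective over a normal variety
$U$. Suppose that it has a good minimal model over an open set $U^0$ and that every lc center
meets the preimage of $U^0$. Then it has a good minimal model over $U$.
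\item[(V)] \cite[Theorem 5.6.4]{Fuj}. Let $(W,B)$ be lc and $g:W\to U$ projective. If $L$ is a
$\Q$-Cartier Weil divisor with $L-(K_W+B)$ $g$-ample, then $R^ig_*\cO(L)=0$ for $i>0$.
\item[(HP)] \cite[Theorem 1.8]{HP}. A vector bundle with $c_1=0$ on a projective manifold is
numerically flat if it is nef on every curve not contained in a fixed countable union of proper
subvarieties.
\end{itemize}

\subsection{Local stability}

A morphism $g:(W,B)\to Y$ from a normal pair with $B\ge0$ is \emph{locally stable} if
$(W,B+g^*D)$ is lc for every reduced snc divisor $D$ on $Y$. By \cite[Corollary 4.55]{Kol23}, this
is the usual notion. Thus $g$ is flat with slc fibers, $\operatorname{Supp}B$ contains no
component of a fiber, and every lc center dominates $Y$. Local stability is preserved by base
change. For a proper flat family with $K_W+B$ $\Q$-Cartier, it is an open condition on the base
\cite[Chapter 4]{Kol23}. The next lemma follows the proof of \cite[Theorem 1.5]{BFPT}.

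\begin{lem}\label{lem:stable}
In Setting \ref{set}, $\phi:(X,\Delta)\to Y$ is locally stable.
\end{lem}

\begin{proof}
Regard $M$ as the nef part of a generalized pair. The canonical bundle formula
\cite[Theorem 1.4]{Fil} gives a generalized pair on $Y$ with boundary $B_Y\ge0$ and nef part
$\mathbf N$, where $B_Y+\mathbf N_Y\sim_\Q0$. Since $\mathbf N_Y$ is pseudo-effective, we have
$B_Y=0$ and $\mathbf N_Y\sim_\Q0$. By the negativity lemma, $\mathbf N$ descends to $Y$. Hence
$(Y,D,\mathbf N)$ is generalized lc for every reduced snc divisor $D$. Inversion of adjunction
\cite[Proposition 4.16]{Fil} shows that $(X,\Delta+\phi^*D)$ is lc.
\end{proof}

By flatness and (V), each $\cE_m$ is locally free and commutes with base change.

Fix a dlt modification $(X',\Delta')\to(X,\Delta)$. Every lc center $Z$ of $(X',\Delta')$ is
normal, and $(Z,\Delta_Z)\to Y$ is locally stable by adjunction. Its fibers are reduced, so the
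finite part of its Stein factorization is \'etale over $Y$. After a finite \'etale base change,
\emph{we assume from now on that every $Z\to Y$ has connected fibers}. This is the cover in
Theorem \ref{thm:A}. Recall that Harder--Narasimhan filtrations commute with finite \'etale
pull-back, up to rescaling the slopes.

\subsection{Lc subspaces}

For an lc center $Z$ of $X'$, let $\sigma_Z\cong\mathbb R_{\ge0}^{\operatorname{codim}Z}$ be the
cone of valuations that are monomial in local equations $z_i$ of the components of
$\lfloor\Delta'\rfloor$ containing $Z$. The \emph{skeleton} $\Sk$ is the union of these cones and
the trivial valuation $0$. It is the set of all quasi-monomial valuations with log discrepancy
zero. Hence every log resolution $W\to X$ gives another decomposition of $\Sk$ into cones, indexed
by the strata of $\Delta_W^{=1}$. A point of $\Sk$ is \emph{integral} if it takes values in $\Z$.

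Let $R_m$ be the generic fiber of $\cE_m$ and put $R:=\bigoplus R_m$. By a \emph{section} we mean
a non-zero element of some $R_m$ with $m\ge1$. We identify a subspace $V\subseteq R_m$ with the
saturated subsheaf of $\cE_m$ that it defines, and we put $v(V):=\min_{s\in V}v(s)$. This is a
continuous function of $v\in\Sk$.

We call $V$ an \emph{lc subspace} if it is an intersection of subspaces
\[
R_m(v\ge b):=\{s\in R_m\mid v(s)\ge b\},\qquad v\in\Sk,\ b\in\mathbb R.
\]
Equivalently, $V$ equals
\[
\widehat V:=\{s\in R_m\mid v(s)\ge v(V)\text{ for all }v\in\Sk\}.
\]
By continuity, every lc subspace is defined by finitely many integral $v$ and integers $b$.

\begin{lem}\label{lem:finite}
Each $R_m$ has only finitely many lc subspaces.
\end{lem}

\begin{proof}
Expand the elements of a subspace $V$ as power series in the $z_i$. For $v\in\sigma_Z$, the
subspace $\{s\in V\mid v(s)>v(V)\}$ depends only on the face of the Newton polyhedron of $V$ on
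which $v$ is minimal. By induction on the dimension, only finitely many subspaces $R_m(v\ge b)$
occur.
\end{proof}

\subsection{Numerically projectively flat bundles}

For a torsion-free sheaf $Q\neq0$, put $\delta(Q):=c_1(Q)/\operatorname{rk}Q\in N^1(Y)_\Q$. A
vector bundle $Q$ is numerically projectively flat if and only if the $\Q$-twist
$Q\langle-\delta(Q)\rangle$ is nef, and if and only if $\mathcal End(Q)$ is numerically flat. Let
$\mathcal T$ be the category of finite direct sums $Q=\bigoplus_\delta Q_\delta$, where $Q_\delta$
is zero or numerically projectively flat with $\delta(Q_\delta)=\delta$. Morphisms are required to
preserve the grading.

\begin{lem}\label{lem:npf}
Let $Q\in\mathcal T$ be $H$-semistable, and let $N\subseteq Q$ be a saturated subsheaf of the same
slope. Then $N=\bigoplus(N\cap Q_\delta)$, and $N$ and $Q/N$ belong to $\mathcal T$ with the
induced gradings.
\end{lem}

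\begin{proof}
Suppose first that $Q=Q_\delta$, and let $r$ be the rank of $N$. The map $\det N\to\bigwedge^rQ$
shows that $r\delta-c_1(N)$ is pseudo-effective. It has degree zero, so it vanishes. We get a
non-zero section of the numerically flat bundle $\bigwedge^rQ\otimes\det N^{-1}$, and such a
section has no zeros \cite[Proposition 1.16]{DPS}. Hence $N$ is a subbundle. On every curve it has
the same slope as $Q$, so $N$ and $Q/N$ are semistable there.

In general, this shows that all Jordan--H\"older factors of $Q_\delta$ have class $\delta$. Thus
different summands have no factor in common, and $N$ is the sum of the $N\cap Q_\delta$.
\end{proof}

Applying the lemma to graphs, we see that any homomorphism between $H$-semistable objects of the
same slope preserves the grading. Applying it to kernels and saturated images, we see that
morphisms in $\mathcal T$ have constant rank and that $\mathcal T$ is abelian. Since $\mathcal T$
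is closed under duals and tensor products, it is a Tannakian category. Every point of $Y$ gives a
fiber functor.

\section{Direct image sheaves and lc places}\label{sec:direct}

This section is devoted to Theorem \ref{thm:A}.

\subsection{Degenerations defined by lc places}

\begin{prop}\label{prop:rees}
Let $v_0=0,v_1,\dots,v_r$ be distinct integral points of $\Sk$. Let $c_i$ be integers with
$0\le c_i\le c_0$ and $c_0\ge1$. For $j\in\Z$, let $\cG^j\cE_m\subseteq\cE_m$ be defined by the
conditions $v_i(s)+mc_i\ge j$ for all $i$.
\begin{itemize}
\item[(1)] The $\cO_Y[t]$-algebra $\bigoplus_{m,j}\cG^j\cE_m\,t^{-j}$ is finitely generated. Its
$\Proj$, denoted by $\cX$, is normal and flat over $Y\times\A^1$.
\item[(2)] Each $\cG^j\cE_m$ is a subbundle of $\cE_m$.
\item[(3)] Put $X_0:=\{t=0\}$, and let $\Delta_\cX$ be the closure of $\Delta\times\mathbb G_m$.
Then $\operatorname{Supp}\Delta_\cX$ contains no component of a fiber of $X_0\to Y$. If
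$M\sim_\Q0$, then the fibers of $(X_0,\Delta_\cX|_{X_0})\to Y$ are slc Calabi--Yau pairs.
\end{itemize}
\end{prop}

\begin{proof}\setcounter{step}{0}
\begin{step}[Finite generation]
Fix $y\in Y$ and a rational number $0<\varepsilon\le1/(2c_0)$. Take a general effective
$\Theta\sim_\Q M+\varepsilon A$, so that $(X,\Delta+\Theta)$ is lc and is locally stable over a
neighborhood of $y$. On $X\times\A^1$ put
\[
\Gamma:=(\Delta+\Theta)\times\A^1+\tfrac12(X\times0).
\]
Let $E_i$ be the divisor over $X\times\A^1$ with
$\operatorname{ord}_{E_i}(\sum s_kt^k)=\min_k(v_i(s_k)+k)$. It is an lc place of
$(X\times\A^1,\Delta\times\A^1+X\times0)$. Take a log resolution $\cW$ of $(X\times\A^1,\Gamma)$
on which all $E_i$ appear. Each $E_i$ has coefficient $\frac12$ in $\Gamma_\cW$.

Put $\Lambda:=\sum(c_0-c_i)E_i$ and $B:=\Gamma_\cW^+-\varepsilon\Lambda\ge0$. Then
\[
K_\cW+B\sim_{\Q,\,Y\times\A^1}\varepsilon(A-\Lambda)+\Gamma_\cW^-.
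\]
The direct image of $\cO_\cW(m(A-\Lambda))$ on $Y\times\A^1$ is
\begin{equation}\label{eq:rees}
\bigoplus_{k\ge0}\cG^{mc_0-k}\cE_m\,t^k.
\end{equation}
Adding multiples of $\Gamma_\cW^-$ does not change this sheaf, because $\Gamma_\cW^-$ is
exceptional over $X\times\A^1$ and contains no $E_i$. Hence our algebra and the relative log
canonical ring of $(\cW,B)$ have a common Veronese subalgebra.

No lc center of $(\cW,B)$ lies over $t=0$. Over $t\ne0$, a dlt modification of
$(X\times\mathbb G_m,\Gamma)$ gives a good minimal model. By (HX), the algebra is finitely
generated, and $(\cX,B_\cX)$ is the relative lc model of $(\cW,B)$.
\end{step}

\begin{step}[Flatness]
The divisor $\Gamma_\cW^-$ lies in the fixed part of $K_\cW+B$, and
$B-\Gamma_\cW^-\le\Gamma_\cW$. Therefore, after pull-back to a common resolution,
\[
K_\cX+B_\cX+\tfrac12X_0\le K_{X\times\A^1}+(\Delta+\Theta)\times\A^1+X\times0.
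\]
It follows that $(\cX,B_\cX+\frac12X_0)\to Y$ is locally stable over a neighborhood of $y$.

Let $\mathcal A$ be the push-forward of $A-\Lambda$ to $\cX$. It is a relatively ample
$\Q$-Cartier Weil divisor, and $K_\cX+B_\cX\sim_\Q\varepsilon\mathcal A$ over $Y\times\A^1$. The
local index one covers of $\mathcal A$ are \'etale in codimension one, so they are also locally
stable over $Y$. Thus they are flat over $Y$ with reduced fibers, and $t$ vanishes on no component
of a fiber. Hence they are flat over $Y\times\A^1$ along $t=0$. The same holds for their direct
summands $\cO_\cX(m\mathcal A)$. Over $t\neq0$ flatness is clear, and $y$ was arbitrary.

By (V), the direct image of $\cO_\cX(m\mathcal A)$ is locally free for $m\ge1$. This direct image
is \eqref{eq:rees}. Reducing modulo $t$, we see that all $\cG^j\cE_m/\cG^{j+1}\cE_m$ are locally
free. This proves (1) and (2).
\end{step}

\begin{step}[The central fiber]
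The ideal $(t)$ of our algebra is the intersection of the prime ideals on which the $i$-th
defining inequality is strict. Hence $X_0$ is reduced and its components are among the $E_i$.
Therefore
\[
B_\cX+\tfrac12X_0\ge\Delta_\cX+(1-\varepsilon c_0)X_0.
\]
The left-hand side restricts to an slc boundary on $\cX_y$, so its coefficients there are at most
one. Taking $\varepsilon$ small gives the first claim of (3).

If $M\sim_\Q0$, then $(\cX,\Delta_\cX+X_0)$ is crepant birational to
$(X\times\A^1,\Delta\times\A^1+X\times0)$. It is thus locally stable over $Y$, with $\Q$-trivial
relative log canonical divisor. The second claim follows by adjunction.\qedhere
\end{step}
\end{proof}

After rescaling the valuations that define it, any lc subspace has the form $\cG^j\cE_m$ with
$c_1=\dots=c_r=0$. Therefore \emph{every lc subspace is a subbundle}.

There are only countably many lc subspaces. By generic base change, there is a countable union
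$\Xi$ of proper closed subsets of $Y$ such that the following hold for every point $y\notin\Xi$,
closed or not.
\begin{itemize}
\item The map $X'_y\to X_y$ is a dlt modification whose lc centers are the $Z_y$. In particular,
its skeleton is identified with $\Sk$.
\item The subbundles $R_m(v\ge b)$ with $v$ integral, and their intersections, restrict to the
subspaces of $H^0(X_y,mA)$ defined by the same conditions.
\end{itemize}
A \emph{very general curve} is a non-constant morphism $C\to Y$ from a smooth projective curve
whose image is not contained in $\Xi$. By Lemma \ref{lem:stable}, the base change of $\phi$ to $C$
again satisfies Setting \ref{set}. Restriction to $C$ is a bijection on lc subspaces. It preserves
intersections and the functions $v\mapsto v(V)$.

\subsection{Harder--Narasimhan filtrations}

The following lemma says that lower bounds for slopes depend only on orders of vanishing along lc
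places.

\begin{lem}\label{lem:key}
Suppose that $Y$ is a curve. Let $0\ne U\subseteq R_n$ be a subspace with
$\mu_{\min}(U)\ge n\tau$. Let $0\neq V\subseteq R_m$ be an lc subspace, or the part of an lc
subspace that vanishes along some given components of $\Delta$. If $v(V)/m\ge v(U)/n$ for all
$v\in\Sk$, then $\mu_{\min}(V)\ge m\tau$.
\end{lem}

\begin{proof}
Take a log resolution $W\to X$ that extracts finitely many lc places defining $V$ and resolves the
base ideal of $U$. Let $g:W\to Y$ be the induced morphism and $F$ a fiber. The image of
$g^*U\to\cO_W(nA)$ is $\cO_W(nA-\Phi)$, where $\Phi\ge0$ and $\Phi+\Delta_W$ has snc support. For
a rational number $\tau'<\tau$, the $\Q$-twist $U\langle-n\tau'\rangle$ is ample. Hence
$N:=nA-\Phi-n\tau'F$ is semi-ample.

Put $\Lambda:=\sum\operatorname{ord}_E(V)E$, where $E$ runs over the horizontal components of
$\Delta_W^+$. For sufficiently divisible $k$, put $L:=mA-\Lambda+k\Delta_W^-$. Then
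$g_*\cO(L)=V$. For a rational number $0<\theta<1$, set
\[
B:=\Delta_W^++\frac1k\Big(\frac{\theta m}{n}\Phi-\Lambda\Big),\qquad
N':=kM+(1-\theta)mA+\frac{\theta m}{n}N.
\]
Since $K_{W/Y}+\Delta_W^++M=\Delta_W^-$, we have
\[
L\sim_\Q k(K_{W/Y}+B)+N'+\theta m\tau'F.
\]
By assumption, $\frac{\theta m}n\Phi\le\Lambda$ along every component of $\Delta_W^{=1}$. Hence
the coefficients of $B$ lie in $[0,1]$ for $k\gg0$. The divisor $kM+(1-\theta)mA$ is ample on $X$,
so $N'$ is semi-ample, and a general member of $\frac1kN'$ can be added to $B$. Now (WP) gives
$\mu_{\min}(V)\ge\theta m\tau'$. Let $\theta\to1$ and $\tau'\to\tau$.
\end{proof}

We return to an arbitrary base $Y$. For a section $s\in R_m$, put
\[
w(s):=\max\{\lambda\mid s\in\cF^\lambda R_m\}.
\]
Tensor products of semistable sheaves are semistable, so $w(ss')\ge w(s)+w(s')$.

\begin{prop}\label{prop:HN}
The following hold.
\begin{itemize}
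\item[(1)] Each $\cF^\lambda R_m$ is an lc subspace.
\item[(2)] For $V$ as in Lemma \ref{lem:key}, the Harder--Narasimhan filtration of $V$ is
$V\cap\cF^\lambda$.
\item[(3)] We have $w(s)\ge0$ and $w(s^k)=kw(s)$. If $(X,\Delta)$ is klt, then $w(s)/\deg s$ is
constant.
\item[(4)] The filtration $\cF$ restricts to the Harder--Narasimhan filtration on a very general
complete intersection curve of members of $|H|$.
\end{itemize}
\end{prop}

\begin{proof}
Suppose first that $Y$ is a curve. Apply Lemma \ref{lem:key} to $U=\cF^\lambda R_m$ and
$V=\widehat U$. It gives $\mu_{\min}(\widehat U)\ge\lambda$, so $\widehat U=U$. This is (1).

Next, the lemma gives $\mu_{\min}(V\cap\cF^\lambda)\ge\lambda$. The quotient
$(V\cap\cF^\lambda)/(V\cap\cF^{>\lambda})$ embeds in $\gr^\lambda\cE_m$, so it is zero or
semistable of slope $\lambda$. This is (2).

For (3), take for $V$ the smallest lc subspace containing $s$. The choice $U=R_n$ with $n\gg0$
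gives $w(s)\ge0$. The choice $U=\cF^{w(s^k)}R_{km}$ gives $kw(s)\ge w(s^k)$. In the klt case, the
condition on valuations holds for every $U$.

In general, let $C$ be a curve as in (4). By the curve case, the Harder--Narasimhan filtration of
$\cE_m|_C$ is the restriction of a filtration by lc subspaces. The quotients of this filtration
are vector bundles that are semistable on $C$, hence $H$-semistable. This proves (1) and (4).
Statements (2) and (3) follow by restricting the above subspaces to $C$.
\end{proof}

\subsection{Projective flatness}

Call a non-zero lc subspace \emph{irreducible} if it is not a sum of smaller lc subspaces.

\begin{lem}\label{lem:irr}
For every irreducible lc subspace $V\subseteq R_m$, there is $\delta_V\in N^1(Y)_\Q$ such that
$\mu_{\min}(V|_C)=\delta_V\cdot C$ for every very general curve $C$.
\end{lem}

\begin{proof}
By Lemma \ref{lem:finite}, there are finitely many classes $\delta(V'/V'')$, where
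$V''\subsetneq V'$ are lc subspaces of $R_m$. By the Hodge index theorem, there is an ample
divisor $H_0$ for which distinct classes in this set have distinct degrees. Let
$V=V_0\supsetneq V_1\supsetneq\cdots$ be the Harder--Narasimhan filtration of $V$ for $H_0$, and
put $\delta_i:=\delta(V_i/V_{i+1})$. Let $V^\mu\subseteq V$ be the lc subspace that restricts to
the part of $V|_C$ with slopes at least $\mu$.

Suppose that the bundle $Q:=(V_i\cap V^\mu)/(V_{i+1}\cap V^\mu)$ is non-zero. By Proposition
\ref{prop:HN}\,(2) for $H_0$, it has the same $H_0$-slope as $V_i/V_{i+1}$. Hence
$\delta(Q)=\delta_i$. By the same statement on $C$, we have
$\mu_{\min}((V_i\cap V^\mu)|_C)\ge\mu$. Hence $\delta_i\cdot C\ge\mu$.

Thus all jumps of the filtration induced by $V^\bullet$ on $V_i/V_{i+1}$ are at most
$\delta_i\cdot C$. The sum of the jumps over all $i$, with multiplicities, is
\[
\deg V|_C=\sum_i\operatorname{rk}(V_i/V_{i+1})\,\delta_i\cdot C.
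\]
So every jump on $V_i/V_{i+1}$ equals $\delta_i\cdot C$. For $i=0$, this means that
$V=V^{\delta_0\cdot C}+V_1$ as subspaces of $R_m$. By irreducibility, $V=V^{\delta_0\cdot C}$.
Since $V/V_1$ has class $\delta_0$, we can take $\delta_V:=\delta_0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:A}]
Statement (1) follows from Propositions \ref{prop:rees} and \ref{prop:HN}.

We prove (2). Write $\cF^\lambda R_m$ as a sum of irreducible lc subspaces $V$, and put
$\overline V:=V/(V\cap\cF^{>\lambda})$. Suppose that $\overline V\ne0$. Then $\overline V$ is a
vector bundle of slope $\lambda=\mu_{\min}(V)=\delta_V\cdot H^{d-1}$. By Lemma \ref{lem:irr}, the
class $\delta(\overline V)-\delta_V$ is non-negative on all very general curves, so it is
pseudo-effective by \cite{BDPP}. It has degree zero, so it vanishes. Consequently $\overline V$ is
semistable on every very general curve. By (HP) applied to $\mathcal End(\overline V)$, it is
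numerically projectively flat.

The map $\bigoplus\overline V\to\gr^\lambda\cE_m$ is generically surjective. By Lemma
\ref{lem:npf} applied to its kernel, its image belongs to $\mathcal T$. The image is then a vector
bundle of the same rank and degree as the vector bundle $\gr^\lambda\cE_m$, so the two are equal.

We prove (3). By the remarks after Lemma \ref{lem:npf}, the multiplication maps of $\gr\cE$ are
morphisms in $\mathcal T$. The $\gr^\lambda\cE_m$ generate a Tannakian subcategory with countably
many generators. Any two of its fiber functors over an algebraically closed field are isomorphic,
since the isomorphisms form a countable inverse limit of torsors of finite type with surjective
transition maps \cite[Theorem 3.2]{DeMi}. Hence all closed fibers of $\gr\cE$ are isomorphic, and
they become isomorphic to the geometric generic fiber after extending scalars. The generic fiber
is reduced because $w(s^k)=kw(s)$.
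\end{proof}

\begin{prop}\label{prop:bundle}
Suppose that $\gr\cE$ is finitely generated, and put $X_0:=\Proj_Y\gr\cE$. Let $\Delta_0$ be the
closure of the specialization of $\Delta$ over the generic point of $Y$. Then
\[
(X_0,\Delta_0)\cong P\times^G(F_0,\Delta_{F_0}),
\]
with $P$, $G$ and $T$ as in Theorem \ref{thm:B}\,(2). If $(X,\Delta)$ is klt, then the assumption
holds, $(X_0,\Delta_0)=(X,\Delta)$, and $T$ acts trivially on $F_0$.
\end{prop}

\begin{proof}
Finitely many graded pieces generate $\gr\cE$. Let $G$ be the group of the Tannakian subcategory
that they generate, at a point $y\in Y$. By \cite[Theorem 3.2]{DeMi}, there is a principal
$G$-bundle $P$ such that $Q=P\times^GQ_y$ for all objects $Q$, compatibly with morphisms and
tensor products. Hence $X_0=P\times^GF_0$. The grading by $\delta$ defines a central
diagonalizable subgroup $T$. The objects on which $T$ acts trivially have $\delta=0$, so they are
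numerically flat.

Let $D$ be a component of $\Delta$. The elements of $\cF^\lambda R_m$ vanishing on $D$ have an
image in $\gr^\lambda\cE_m$ that is zero or of slope $\lambda$, by Proposition
\ref{prop:HN}\,(2). By Lemma \ref{lem:npf}, its saturation is a subobject. So the initial ideal of
$D$ comes from a $G$-invariant ideal, which proves the claim on $\Delta_0$.

In the klt case, Proposition \ref{prop:HN}\,(3) gives $\gr\cE=\bigoplus\cE_m$. Each non-zero $R_m$
is an irreducible lc subspace, so $T$ acts on it by a single character.
\end{proof}

\section{Finite generation of the Harder--Narasimhan filtration}\label{sec:fg}

In this section we prove Theorems \ref{thm:B} and \ref{thm:C}. In the klt case they follow from
Proposition \ref{prop:bundle}, so we assume that $\Sk\ne\{0\}$.

\subsection{Divisors on minimal lc centers}\label{sub:centers}

Let $Z$ be a minimal lc center of $X'$. The pair $(Z,\Delta_Z)$ is klt. By \cite{BCHM}, it has a
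crepant terminal model $Z^t$, which again satisfies Setting \ref{set}. We apply Proposition
\ref{prop:bundle} to $Z^t$ and divide the structure group by $T$. After a further finite \'etale
cover of $Y$, the pair $Z^t$ is then associated with a principal bundle $P$ under a
\emph{connected} linear algebraic group $G$, and all vector bundles associated with $P$ are
numerically flat.

Let $S$ be a $G$-equivariant resolution of the fiber of $Z^t$, and put
\[
g:\widetilde Z:=P\times^GS\to Y.
\]
The manifold $S$ is birational to a source, and it has the same $\Pic^0$ because klt singularities
are rational. Since $G$ acts trivially on $\Pic(S)$, every divisor on $\widetilde Z$ has a
classifying morphism $Y\to\Pic(S)$. The morphisms $Y\to\Pic^0(S)$ form a finitely generated group
modulo constants. Let $a$ be the product of generators of these groups for all $Z$. This is the
morphism in Theorem \ref{thm:C}.

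Let $V$ be an lc subspace, and let $z^\alpha$ be a vertex of its Newton polyhedron along $Z$. The
coefficients of $z^\alpha$ in the elements of $V$ form a linear system on the generic fiber of
$g$. We call it a \emph{leading system}. There are countably many leading systems. We enlarge
$\Xi$ so that the Newton polyhedra, the leading systems, and their movable parts commute with
restriction to the fibers over points outside $\Xi$.

\begin{thm}\label{thm:curve}
Let $C\to Y$ be a very general curve contracted by $a$, and define $w$ by the Harder--Narasimhan
filtrations of the bundles $\cE_m|_C$. Then there are an integer $e>0$, finitely many integral
points $v_i\in\Sk$, and integers $c_i\ge0$ such that
\[
e\,w(s)=\min_i\big(v_i(s)+c_i\deg s\big)\quad\text{for every section }s.
\]
\end{thm}

Until the end of its proof, \emph{we make the base change to $C$ and keep the same notation}. We
record three facts about $g:\widetilde Z\to C$. Call a divisor on $\widetilde Z$ \emph{constant}
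if its classifying morphism $C\to\Pic(S)$ is constant.

\begin{itemize}
\item[(a)] Every divisor over $(Z,\Delta_Z)$ with log discrepancy at most one appears on
$\widetilde Z$.
\item[(b)] A divisor is constant if its class on the generic fiber is that of the movable part of
a leading system.
\item[(c)] There are an integer $e>0$ and a homomorphism $\ell$ from the group of constant
divisors to $\frac1e\Z$ such that $g_*\cO(eN)$ is zero or semistable of slope $e\ell(N)$. In
particular, $\ell(N)\ge0$ if $N$ is effective.
\end{itemize}

For (a), note that $Z^t$ is locally a product as a pair, so it stays terminal after the base
change. In (b), the classifying morphism is the restriction of a morphism $Y\to\Pic(S)$, and $C$
is contracted by $a$.

For (c), let $e$ be a common multiple of the orders of the finite groups $\Pic(G)$, for all $Z$.
If $N$ is constant with value $N_S$, then $eN_S$ has a $G$-linearization. The bundle $\cO(eN)$
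differs from $P\times^G\cO(eN_S)$ by the pull-back of a line bundle on $C$, and we let $e\ell(N)$
be the degree of that line bundle. Bundles associated with $P$ are numerically flat. Hence $\ell$
does not depend on the linearization and has the stated properties.

\subsection{Proof of Theorem \ref{thm:curve}}

Let $F$ be a fiber of $X\to C$. If $\cF^\lambda R_m\ne0$, then $mA-\lambda F$ is pseudo-effective.
Hence $w(s)/\deg s$ is bounded. For $v\in\Sk$ and a section $s$, put
\[
\chi(v):=\sup_u\frac{w(u)-v(u)}{\deg u},\quad
\psi_s(v):=v(s)+\chi(v)\deg s,\quad
\widetilde w(s):=\inf_{\Sk}\psi_s,
\]
where $u$ runs over all sections. The function $\chi$ is non-negative, bounded, and lower
semicontinuous. We have $\psi_{su}=\psi_s+\psi_u$ and $w\le\widetilde w$.

Let $I\subseteq R$ be the ideal spanned by the sections $s$ with $v(s)>0$ for all
$v\in\Sk\setminus\{0\}$. Each $I_m$ is an lc subspace. For $s\in I$, the function $\psi_s$ tends
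to infinity at infinity, so it attains its minimum on a non-empty compact set $K_s$.

\setcounter{step}{0}
\begin{step}[$w=\widetilde w$ on $I$]\label{st:ideal}
Let $s\in I_m$ and $\tau<\widetilde w(s)/m$. We claim that for each $v\ne0$ there is a section $u$
with
\begin{equation}\label{eq:sep}
\frac{v(u)}{\deg u}<\frac{v(s)}m\qquad\text{and}\qquad\frac{w(u)}{\deg u}>\tau.
\end{equation}
Let $\Omega\subseteq\mathbb R^2$ be the closure of the set of points $(x,y)$ such that
$x\ge v(u)/\deg u$ and $y\le w(u)/\deg u$ for some $u$. It is convex and contains $(0,0)$. If the
claim fails, then $\Omega$ does not meet the open quadrant $\{x<v(s)/m,\ y>\tau\}$. So there are
$p,q\ge0$, not both zero, with
\[
qy-px\le q\tau-p\,v(s)/m\quad\text{on }\Omega.
\]
Since $v(s)>0$ and $(0,0)\in\Omega$, we have $q>0$, and we may take $q=1$. Then
$\psi_s(pv)\le m\tau$, a contradiction. This proves the claim.

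Condition \eqref{eq:sep} is open in $v$ and invariant under scaling. By compactness, finitely many
$u$ suffice for all $v$. After taking powers, they have a common degree $n$. Hence
$U:=\cF^{n\tau}R_n$ satisfies $v(U)/n\le v(s)/m$ on $\Sk$. Lemma \ref{lem:key} gives
$w(s)\ge m\tau$.
\end{step}

\begin{step}[Computing a slope on a minimal lc center]\label{st:slope}
Fix a section $s_0$. By Kodaira's lemma, there are a log resolution $W\to X'$ and a section $h$
whose divisor on $W$ is $H_W+D_0$, with the following properties. The divisor $H_W$ is a general
very ample divisor, $D_0$ is effective and contains $\Delta_W^{=1}$, and the union of the supports
of $\Delta_W$, $D_0$ and $\operatorname{div}(s_0)$ is snc.

Take $j\ge0$. Put $s:=s_0^jh\in I$, $m:=\deg s$, and $\lambda:=w(s)$. Let $\Lambda$ be the part of
$\operatorname{div}(s)$ supported on $\Delta_W^{=1}$. Then $v(s)=v(\Lambda)$ on $\Sk$, and
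\[
L:=mA-\Lambda\sim_CH_W+D,
\]
where $D$ is effective and contains no stratum of $\Delta_W^{=1}$. Let $V_k$ be the direct image
of $\cO_W(kL)$ on $C$. It is the smallest lc subspace containing $s^k$, so
$V_k\subseteq\cF^{k\lambda}$.

Choose $v_0\in K_s$ and a minimal stratum $Z_W$ of $\Delta_W^{=1}$ whose cone contains $v_0$. Let
$V'_k\subseteq V_k$ be the lc subspace of elements that vanish on $Z_W$ as sections of $kL$. For
$u\in V_k\setminus V'_k$ we have $v_0(u)=kv_0(s)$. By Step \ref{st:ideal},
\[
w(u)\le\psi_u(v_0)=k\psi_s(v_0)=k\lambda.
\]
Hence $V_k\cap\cF^{>k\lambda}\subseteq V'_k$. Applying Proposition \ref{prop:HN}\,(2) to $V_k$ and
$V'_k$, we conclude that
\begin{equation}\label{eq:slope}
U_k:=V_k/V'_k\ \text{ has slope }k\lambda,\ \text{ and }\ \mu_{\min}(U_k)\ge k\lambda.
\end{equation}

The interior of the cone of $Z_W$ is open in $\Sk$, so it meets the interior of $\sigma_Z$ for
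some minimal lc center $Z$ of $X'$. Take a valuation $\xi$ of maximal rational rank in this
intersection. Its residue field is the function field of both $Z_W$ and $Z$. Hence $Z_W\to Z$ is
birational, and it is crepant by adjunction.

The map $u\mapsto(u/s^k)|_{Z_W}$ identifies $U_k$ with a sheaf of rational functions on $Z$. Up to
a common factor, its generic fiber is the leading system of $V_k$ at the vertex selected by $\xi$.
Let $N_k$ be the smallest divisor on $\widetilde Z$ such that $U_k\subseteq g_*\cO(N_k)$. By (b),
$N_k$ is constant. Since $U_k$ contains the $k$-fold products of elements of $U_1$, we have
$N_k\ge kN_1$.
\end{step}

\begin{step}[Extension from the minimal lc center]\label{st:ext}
We show that, for $k$ large and divisible,
\begin{equation}\label{eq:ext}
U_k=g_*\cO(N_k)\qquad\text{and}\qquad N_{ek}=eN_k.
\end{equation}
For a small rational number $\varepsilon>0$, take a general effective
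$\Theta\sim_\Q M+\varepsilon H_W$, and put $B:=\Delta_W^++\varepsilon D+\Theta$. The pair $(W,B)$
is dlt, its lc centers are the strata of $\Delta_W^{=1}$, and
\[
K_W+B\sim_{\Q,C}\varepsilon L+\Delta_W^-.
\]
Since $\Theta$ is ample, the relative lc model $(X^L,B^L)$ exists by \cite{BCHM}. We have
$X^L=\Proj_C\bigoplus V_k$, which depends neither on $\varepsilon$ nor on $\Theta$.

The map $W\dashrightarrow X^L$ is an open immersion outside $\operatorname{Supp}D$. In particular,
it is an isomorphism at the generic point of every lc center, so $(X^L,B^L)$ is dlt. Thus the
strict transform $Z^L$ of $Z_W$ is normal, and adjunction gives an effective boundary on it.

Let $E$ be a prime divisor on $Z^L$. Its log discrepancy for this boundary is at most one. Choose
$\Theta$ so that it does not contain the center of $E$ on $Z_W$. Since $\Delta_W^-$ lies in the
fixed part of $K_W+B$, we have on a common resolution
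\[
K_{X^L}+B^L\le K_W+\Delta_W+\varepsilon D+\Theta,
\]
with equality near the generic point of $Z_W$. We restrict this inequality to the strict transform
of $Z_W$. It shows that the log discrepancy of $E$ for $(Z,\Delta_Z)$ is at most
$1+\varepsilon\operatorname{ord}_E(D|_{Z_W})$. Letting $\varepsilon\to0$ and using (a), we see
that $E$ appears on $\widetilde Z$.

For $k$ large and divisible, Serre vanishing shows that $U_k$ is the full direct image of the
relatively very ample divisor $kL|_{Z^L}$. Hence a rational function belongs to $U_k$ as soon as
its poles along the prime divisors of $Z^L$ are no worse than those of $U_k$. All these divisors
appear on $\widetilde Z$, which gives the first equality in \eqref{eq:ext}. The second holds
because $U_{ek}$ is generated by $e$-fold products of elements of $U_k$.
\end{step}

\begin{step}[Bounded denominators]\label{st:den}
By \eqref{eq:slope}, \eqref{eq:ext} and (c), the bundle $U_{ek}=g_*\cO(eN_k)$ has slope
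$ek\lambda=e\ell(N_k)$. Hence
\[
k\lambda=\ell(N_k)\ge k\ell(N_1).
\]
On the other hand, the non-zero map $U_1^{\otimes e}\to g_*\cO(eN_1)$ gives $\ell(N_1)\ge\lambda$.
Therefore $\lambda=\ell(N_1)\in\frac1e\Z$.

We have shown that $\widetilde w(s_0^jh)\in\frac1e\Z$ for all $j\ge0$. The sequence
$\widetilde w(s_0^jh)=\inf(j\psi_{s_0}+\psi_h)$ is concave in $j$, and its successive differences
converge to $\widetilde w(s_0)$. Hence $\widetilde w(s_0)\in\frac1e\Z$ for every section $s_0$.
\end{step}

\begin{step}[Finitely many valuations suffice]\label{st:fin}
Let $s\in I$, and let $u$ be any section. The numbers
\[
\widetilde w(s^ju)-j\widetilde w(s)=\inf\big(j(\psi_s-\widetilde w(s))+\psi_u\big)
\]
increase to $\min_{K_s}\psi_u$ as $j\to\infty$, by compactness and lower semicontinuity. They lie
in $\frac1e\Z$, so they are eventually constant. Hence $\min_{K_s}\psi_u\in\frac1e\Z$. Moreover,
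for $j\gg0$ the set $K_{s^ju}$ is exactly the subset of $K_s$ on which this minimum is attained.
We can therefore repeat the argument with $s^ju$ in place of $s$. For any finite set of sections
$u_1,\dots,u_r$, we obtain a point $v\in K_s$ with $\psi_{u_i}(v)\in\frac1e\Z$ for all $i$.

Choose the $u_i$ so that every local equation $z_l$ used to define a cone of $\Sk$ is a ratio of
two of them of equal degree, and so that two of them have consecutive degrees. Then $v$ belongs to
\[
\Sigma:=\{v\in\Sk\mid ev\text{ is integral and }e\chi(v)\in\Z\}.
\]
Thus $\widetilde w(s)=\min_\Sigma\psi_s$ for $s\in I$.

The bounded function $\chi$ takes finitely many values on $\Sigma$. Fix one value and one cone
$\sigma_Z$. By Dickson's lemma, the corresponding points of $\Sigma$ have finitely many minimal
elements for the coordinatewise order. Since $v(s)$ is monotone for this order, there is a finite
set $\Sigma_0\subseteq\Sigma$ such that
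\begin{equation}\label{eq:min}
\widetilde w(s)=\min_{v\in\Sigma_0}\big(v(s)+\chi(v)\deg s\big)
\end{equation}
for all $s\in I$. Applying this to $s^jh$ with $h\in I$ and letting $j\to\infty$, we obtain
\eqref{eq:min} for every section $s$.
\end{step}

\begin{step}[$w=\widetilde w$ everywhere]
Let $\widetilde\cF$ be the filtration defined by $\widetilde w$. Its Rees algebra is finitely
generated by \eqref{eq:min} and Proposition \ref{prop:rees}. Here we may add $0$ to $\Sigma_0$,
with a sufficiently large constant, without changing the minimum.

Fix a section $s\in R_m$ and a section $h\in I_n$, and put $\lambda:=\widetilde w(s)$. Set
\[
\mathcal S_k:=\widetilde\cF^{k\lambda}\cE_{km},\qquad
\mathcal N_k:=\widetilde\cF^{k\lambda}\cE_{km+n}\cap I_{km+n}.
\]
These are graded pieces of the Rees algebra and of one of its ideals. Hence
$\mathcal S=\bigoplus\mathcal S_k$ is a finitely generated algebra, and
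$\mathcal N=\bigoplus\mathcal N_k$ is a finitely generated $\mathcal S$-module. It is non-zero and
torsion-free, so the associated sheaf on $\Proj_C\mathcal S$ has full support. By Step
\ref{st:ideal} and Proposition \ref{prop:HN}\,(2), we have
$\mu_{\min}(\mathcal N_k)\ge k\lambda$.

Let $\zeta$ be the tautological $\Q$-divisor on $\Proj_C\mathcal S$. For $k$ large and divisible,
$\mathcal N_k$ generates the twist of the above sheaf by $k\zeta$. Pull the sheaf back to the
normalization of any curve in $\Proj_C\mathcal S$ and divide by torsion. We obtain a fixed
non-zero vector bundle whose twist by $k(\zeta-\lambda F)$ is nef. Letting $k\to\infty$, we see
that $\zeta-\lambda F$ is nef.

So $\zeta-\lambda'F$ is ample for every rational $\lambda'<\lambda$. It follows that
$\mu_{\min}(\mathcal S_k)\ge k\lambda'$ for $k$ large and divisible. Thus
$kw(s)=w(s^k)\ge k\lambda'$, and so $w(s)=\widetilde w(s)$. Together with \eqref{eq:min}, this
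proves Theorem \ref{thm:curve}.\qed
\end{step}

\subsection{Proof of the structure theorems}

\begin{proof}[Proof of Theorems \ref{thm:B} and \ref{thm:C}]
The conclusions of Theorem \ref{thm:B} can be checked after a finite \'etale cover. So we replace
$Y$ by the cover chosen in Subsection \ref{sub:centers}. Let $Y_1$ be as in Theorem \ref{thm:C}.
Under the assumption of Theorem \ref{thm:B}, the morphism $a$ is constant and $Y_1=Y$.

The manifold $Y_1$ is not contained in $\Xi$, so the base change of $\phi$ to $Y_1$ satisfies
Setting \ref{set}. Let $C\subseteq Y_1$ be a very general complete intersection curve. Theorem
\ref{thm:curve} describes the Harder--Narasimhan filtration on $C$. By Proposition
\ref{prop:HN}\,(1) and (4), the same formula describes it on $Y_1$. Hence it is a filtration as in
Proposition \ref{prop:rees}.

That proposition gives the assertions on $\cX$ and statement (3). It also shows that $\Delta_0$
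has no vertical component. Statements (1) and (2) now follow from Proposition \ref{prop:bundle}
and Theorem \ref{thm:A}\,(3).
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:alb}]
Finite \'etale covers of $\operatorname{Alb}X$ are isogenous to it, so Theorem \ref{thm:B}
applies. The bundle $P$ becomes trivial on $\mathbb C^q$ by Grauert's Oka principle.

Suppose that $K_X+\Delta\sim_\Q0$. After an isogeny, we may assume that $G$ is connected and acts
faithfully on the slc Calabi--Yau pair $(F_0,\Delta_{F_0})$. If $G$ is not a torus, it contains
$\mathbb G_a$, which acts non-trivially on a component of the normalization. This component, with
its boundary and conductor, is an lc Calabi--Yau pair. On an equivariant log resolution, the
complement of the boundary and of the exceptional divisors therefore has non-negative logarithmic
Kodaira dimension. But it is covered by orbits isomorphic to $\A^1$, a contradiction.
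\end{proof}

\section{Examples}\label{sec:ex}

\begin{ex}[Non-birational fibers]
This example shows that the degeneration in Theorem \ref{thm:B} is needed. Let $N$ be a very ample
line bundle on $Y$. On $\mathbb P(\cO_Y^{\oplus4}\oplus N)$ we have coordinates
$x_0,\dots,x_3\in H^0(\cO(1))$ and $z\in H^0(\cO(1)\otimes N^{-1})$. Put
\[
X:=\{q_4+zq_3+z^2q_2+z^3q_1+z^4q_0=0\},\qquad\Delta:=X\cap\{z=0\},
\]
where $q_i$ is a general form of degree $i$ in $x$ with coefficients in $H^0(Y,N^{4-i})$. Then
$(X,\Delta)$ is log smooth and $K_{X/Y}+\Delta\sim0$. The source is the K3 surface $S=\{q_4=0\}$.
Two general fibers are non-isomorphic smooth quartic threefolds, so they are not birational by the
theorem of Iskovskikh--Manin.

Take $A=\cO(1)$. The filtration of $\cE_m$ by powers of $z$ has graded pieces
$H^0(S,\cO(m-j))\otimes N^j$, so it is the Harder--Narasimhan filtration. Hence $X_0=\{q_4=0\}$ is
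a bundle of projective cones over $S$.
\end{ex}

\begin{ex}[The subgroup $T$]
Let $Y$ be a curve, $N$ a line bundle of positive degree, and $X=\mathbb P(\cO_Y\oplus N)$. Let
$\Delta$ be the sum of the two natural sections (cf.\ \cite[Example 6.3]{EIM}). For $A=\cO(1)$, we
have $\cE_m=\bigoplus_{j=0}^mN^j$ and $X_0=X$. The group $T=\mathbb G_m$ acts non-trivially on the
fiber. The components of $\Delta$ have non-zero self-intersection, so the pair has no flat
structure. Thus $T$ cannot be removed from Theorem \ref{thm:B}\,(2).
\end{ex}

\begin{ex}[The Poincar\'e bundle]\label{ex:poincare}
This example shows that the assumption of Theorem \ref{thm:B} cannot be dropped. Let $S$ be an
elliptic curve with origin $o$, and put $Y:=\Pic^0(S)$. Let $\mathcal P$ be the normalized
Poincar\'e bundle on $S\times Y$. Put $X:=\mathbb P(\cO\oplus\mathcal P)$, and let $\Delta$ be the
sum of the two natural sections. Then $K_{X/Y}+\Delta\sim0$, and the sources are copies of $S$.

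For $A=\cO(1)\otimes\cO_S(o)$, we have $\cE_m=\bigoplus_{j=0}^mQ_{m,j}$, where $Q_{m,j}$ is the
direct image of $\cO_S(mo)\otimes\mathcal P^j$. This bundle is semistable of rank $m$ and degree
$-j^2$. The slopes $-j^2/m$ have unbounded denominators. By strict concavity, the product of
$Q_{m,j}$ and $Q_{m',j'}$ vanishes in $\gr\cE$ unless $j/m=j'/m'$. Hence no $Q_{m,1}$ is generated
by pieces of lower degree, and $\gr\cE$ is not finitely generated.

No other choice of lc places helps. Every degeneration in Proposition \ref{prop:rees} has as its
central fiber a chain of copies of $X$, and the ruled surfaces
$\mathbb P(\cO_S\oplus\mathcal P_y)$ vary with $y$.
\end{ex}

\end{document}
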